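\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\bC{\mathbf{C}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spn}{span}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Sharp instability threshold for gDNLS]{The sharp energy threshold for the instability of the solitary wave solutions of the generalized derivative nonlinear Schr\"odinger equation in the critical frequency case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<\sigma<2$, the solitary waves $e^{i\omega t}\phi_{\omega,c}(x-ct)$ of
$$i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0$$
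are known to be unstable at the borderline speed $c=2z_0\sqrt\omega$. We find the optimal condition on the mass $M$, momentum $P$ and energy $E$ under which nearby solutions are forced to escape. There is a threshold $\cT(M,P)$ such that every $H^1$ solution with $E<\cT(M,P)$ leaves a fixed neighborhood of the orbit, while every nearby triple with $E>\cT(M,P)$ is realized by a solution that stays there for all positive times. The threshold is the least energy of a nearby solitary wave accompanied by a small solitary wave or by radiation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized derivative nonlinear Schr\"odinger equation
\begin{equation}\label{eq}
i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0,\qquad t\in\R,\ x\in\R .
\end{equation}
For $\sigma=1$ it is gauge equivalent to an integrable model of Alfv\'en waves. For $\sigma\ge1$, Hayashi and Ozawa \cite{HO} proved local well-posedness in $H^1(\R)$. The flow conserves $\bC(u)=(M(u),P(u),E(u))$, where
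\begin{gather*}
M(u)=\frac12\|u\|_{L^2}^2,\qquad P(u)=\frac12\,\mathrm{Im}\int u\,\overline{u_x}\,dx,\\
E(u)=\frac12\|u_x\|_{L^2}^2-\frac{J(u)}{2\sigma+2},\qquad J(u)=\mathrm{Im}\int|u|^{2\sigma}u\,\overline{u_x}\,dx .
\end{gather*}
For $c^2<4\omega$ there are solitary waves $e^{i\omega t}\phi_{\omega,c}(x-ct)$, with
\begin{gather*}
\phi_{\omega,c}(x)=\varphi_{\omega,c}(x)\exp\Big\{\frac{icx}2-\frac{i}{2\sigma+2}\int_0^x\varphi_{\omega,c}^{2\sigma}\,dy\Big\},\\
\varphi_{\omega,c}^{2\sigma}(x)=\frac{(\sigma+1)(4\omega-c^2)}{2\sqrt\omega\cosh(\sigma\sqrt{4\omega-c^2}\,x)-c}.
\end{gather*}
Up to the scaling $u\mapsto\lambda^{1/(2\sigma)}u(\lambda^2t,\lambda x)$, they depend only on $z=c/(2\sqrt\omega)$.

These waves are stable for $\sigma=1$ (Colin and Ohta \cite{CO}) and unstable for $\sigma\ge2$ (Liu, Simpson and Sulem \cite{LSS}). From now on let $1<\sigma<2$. By \cite{LSS}, the wave is then stable for $z<z_0$ and unstable for $z>z_0$, where $z_0=z_0(\sigma)\in(-1,1)$ is the zero of
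$$
F_\sigma(z)=(\sigma-1)^2\Big[\int_0^\infty\frac{dy}{(\cosh y-z)^{1/\sigma}}\Big]^2-\Big[\int_0^\infty\frac{(z\cosh y-1)\,dy}{(\cosh y-z)^{1+1/\sigma}}\Big]^2 .
$$
The endpoint $z=1$ was studied by Li and Ning \cite{LN}.

The borderline wave $z=z_0$ is degenerate, like the bound states in \cite{CP,Oh,Ma}. Fukaya \cite{Fu} proved its instability for $3/2\le\sigma<2$. The whole range $1<\sigma<2$ is due to Guo, Ning and Wu \cite{GNW} and, independently, to Miao, Tang and Xu \cite{MTX}. Each of these proofs selects data with favorable conserved quantities and shows that the solution escapes. Our aim is to determine which values of the conserved quantities force escape.

To state the result we need some notation. By scaling we fix the borderline wave $\phi_*=\phi_{1,c_*}$, $c_*=2z_0$. We write $\bC(\phi_*)=(M_*,P_*,E_*)$ and
$$
U_\delta=\Big\{u\in H^1(\R):\ \inf_{\theta,y}\|u-e^{i\theta}\phi_*(\cdot-y)\|_{H^1}<\delta\Big\}.
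$$
For $m>0$ put
$$
P_b(m)=P_*(M_*/m)^{1/(\sigma-1)},\qquad D(m,p)=p-P_b(m).
$$
The borderline wave of mass $m$ has momentum $P_b(m)$. By Lemma \ref{sol} below, no solitary wave $\phi_{\omega,c}$ of mass $m$ has larger momentum, and for $0<p\le P_b(m)$ exactly one with $z\le z_0$ has mass $m$ and momentum $p$. Let $\cE(m,p)$ be its energy. For $p\le0$ let $\cE(m,p)=p^2/m$, the limiting energy of a widely spread wave packet. Set $\cE(0,0)=0$, and $\cE=+\infty$ in all other cases.

\begin{defn}
Fix a small $r=r(\sigma)>0$. For $(m,p)$ near $(M_*,P_*)$, the threshold energy is
\begin{equation}\label{T}
\cT(m,p)=\inf_{0\le\mu\le r,\ |\nu|\le r}\big\{\cE(m-\mu,p-\nu)+\cE(\mu,\nu)\big\}.
\end{equation}
\end{defn}

\begin{thm}\label{main}
Let $1<\sigma<2$ and $k_0=1-\sqrt{2(1-z_0)}$.

{\rm(i)} There is $\delta_0>0$ such that, if $u_0\in U_{\delta_0}$ and
$$E(u_0)<\cT(M(u_0),P(u_0)),$$
then the solution of \eqref{eq} with $u(0)=u_0$ leaves $U_{\delta_0}$ both forward and backward in time.

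{\rm(ii)} Let $\delta>0$ and let $(m,p,e)$ be sufficiently close to $\bC(\phi_*)$. If $e>\cT(m,p)$, then there is a solution with $\bC(u)=(m,p,e)$ and $u(t)\in U_\delta$ for all $t\ge0$. The same holds for $e=\cT(m,p)$ if $D(m,p)\le0$ or if $z_0<1/2$.

{\rm(iii)} Let $D=D(m,p)$. As $(m,p)\to(M_*,P_*)$,
$$
\cT(m,p)=\begin{cases}\cE(m,p),&D\le0,\\ \cE(m,P_b(m))-2k_0D+o(D),&D>0.\end{cases}
$$
\end{thm}

We have $z_0<1/2$ whenever $\sigma\ge3/2$. In that range, a nearby triple is therefore realized by a solution that stays near the orbit if and only if $e\ge\cT(m,p)$.

Put $S=E+M+c_*P$ and $\gamma=2(z_0-k_0)>0$. For $D>0$, the condition in (i) reads
$$
S(u_0)-S(\phi_*)<(\gamma+o(1))D+O\big((M(u_0)-M_*)^2\big).
$$
For $u_0=(1+\delta)\phi_*$, as for the data in \cite{GNW}, we have $D\sim\delta$ while the left side is $O(\delta^2)$. Thus (i) contains the instability theorem of \cite{Fu,GNW,MTX}. Part (ii) shows that $\gamma$ is the best constant. It also shows that a solution can stay near $\phi_*$ forever although no solitary wave has its mass and momentum.

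The proof of (i) starts from the modulation and virial method of \cite{GNW,MTX}. There the terms that are quadratic in the remainder are errors. At the threshold they are of leading order, so we have to compute them. We first pass to a compact solution by weak limits, in the spirit of Martel and Merle \cite{MM1}. We then show that, on time average, the remainder lies away from the solitary wave. This rests on the absence of nonzero imaginary eigenvalues for the linearized operator. We prove that by a diagonalization, a count of zeros, and an extension of the factorization of Chang, Gustafson, Nakanishi and Tsai \cite{CGNT}. For embedded eigenvalues of the equation with a power nonlinearity, see \cite{KS,Kim}. The proof of (ii) uses the backward construction of \cite{MM2}, with one wave treated perturbatively as in \cite{CL}, and a phase correction of the type introduced by Ozawa \cite{Oz}. Sums of solitary waves of \eqref{eq} were studied under different hypotheses in \cite{TX,VT}.

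Section 2 collects the facts needed about the solitary waves and the threshold. Section 3 treats the linearized operator and the modulation. Part (i) is proved in Section 4 and part (ii) in Section 5. The explicit computations are in the Appendix.

\begin{remark}
The theorem leaves open the case $e=\cT(m,p)$ when $D>0$ and $z_0\ge1/2$. It does not classify individual solutions above the threshold, and it does not say whether escaping solutions blow up.
\end{remark}

\section{Preliminaries}

\subsection{Notations}
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Throughout,
$$n=1/\sigma,\qquad a_0=\sigma-1,\qquad \la f,g\ra=\mathrm{Re}\int f\bar g\,dx,\qquad \|f\|=\|f\|_{H^1}.$$
A function is \emph{symmetric} if $f(-x)=\overline{f(x)}$ and \emph{antisymmetric} if $f(-x)=-\overline{f(x)}$. These two classes are orthogonal, and $\phi_{\omega,c}$ is symmetric.

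Let $\zeta(x)=\exp(-\frac14\sqrt{1-z_0^2}\,|x|)$. We call $g$ \emph{localized} if $|g|+|g'|+|g''|\lesssim\zeta^2$. For $(\omega,c)$ near $(1,c_*)$, the functions $\phi_{\omega,c}$, $x\phi_{\omega,c}$ and their derivatives in $x,\omega,c$ are uniformly localized.

\subsection{Conservation laws}
By \cite[Theorem 1.4 and Section 4]{HO}, data with $\|u_0\|\le R$ generate a unique solution in $C([-T,T];H^1)\cap L^4(-T,T;W^{1,\infty})$, where $T$ and the bound in this space depend only on $R$. The triple $\bC(u)$ is conserved. We need two facts about weak limits.

\begin{lem}\label{weak}
Let $f_j\rightharpoonup f$ in $H^1$. Then $\bC(f_j)=\bC(f)+\bC(f_j-f)+o(1)$. If the solutions $u_j$ with data $f_j$ are bounded in $C([0,T];H^1)$, then the solution $u$ with data $f$ exists on $[0,T]$, and $u_j(t)\rightharpoonup u(t)$ for each $t\in[0,T]$.
\end{lem}
\begin{proof}
The quadratic terms clearly split. For $J$, use uniform convergence on $|x|\le R$, and note that the region $|x|>R$ contributes $O(\|f\|_{H^1(|x|>R)})$ to the error.

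The $u_j$ are bounded in $L^4W^{1,\infty}$, and the $\partial_tu_j$ in $L^\infty H^{-1}$. So every subsequence has a further subsequence converging locally uniformly to a distributional solution $v\in L^\infty H^1\cap L^4W^{1,\infty}$ with $v(0)=f$. Integration by parts gives
$$\frac d{dt}\|u-v\|_{L^2}^2\lesssim(\|u_x\|_{L^\infty}+\|v_x\|_{L^\infty})\|u-v\|_{L^2}^2.$$
Hence $u=v$ as long as $u$ exists, and so on all of $[0,T]$.
\end{proof}

\subsection{Some functionals}
Equation \eqref{eq} reads $iu_t=E'(u)$. Let $S_{\omega,c}=E+\omega M+cP$ and $\phi=\phi_{\omega,c}$. Then $S_{\omega,c}'(\phi)=0$, and the Hessian $\cH=S''_{\omega,c}(\phi)$ is
\begin{equation}\label{H}
\cH f=-f''+\omega f+i(c-|\phi|^{2\sigma})f'-2i\sigma|\phi|^{2\sigma-2}\phi'\,\mathrm{Re}(\bar\phi f).
\end{equation}
Direct computation gives
\begin{equation}\label{Hid}
\begin{gathered}
\cH\partial_\omega\phi=-\phi,\qquad \cH\partial_c\phi=-i\phi',\qquad \la\cH\phi,\phi\ra=-2\sigma J(\phi),\\
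\cH(ix\phi)=G_c'(\phi),\qquad G_c(\phi)=0,
\end{gathered}
\end{equation}
where $G_c(u)=\frac1{2\sigma+2}\int|u|^{2\sigma+2}-2P(u)-cM(u)$. We also use the Pohozaev identities \cite[Lemma 2]{GNW}
\begin{equation}\label{Poh}
J(\phi)=4\omega M(\phi)+2cP(\phi),\qquad (\sigma+1)E(\phi)=a_0\omega M(\phi)-cP(\phi).
\end{equation}

\subsection{Useful lemmas}
The first lemma is proved in the Appendix. Much of it appears in \cite{LSS,Fu,GNW}. We give a proof that does not use the numerical evidence for the uniqueness of $z_0$.

\begin{lem}\label{sol}
{\rm(a)} $F_\sigma$ has exactly one zero $z_0\in(-1,1)$. We have $P_*=a_0M_*$ and $a_0z_0<1-a_0-a_0^2$. In particular $a_0z_0<1/2$, and $z_0<1/2$ if $\sigma\ge3/2$.

{\rm(b)} $\mathcal N=P(\phi_{\omega,c})M(\phi_{\omega,c})^{1/a_0}$ depends only on $z$. It is maximal at $z_0$, with $\mathcal N''(z_0)<0$, and $\mathcal N'>0$ on $(-1,z_0)$.

{\rm(c)} At $(1,c_*)$ we have $\partial_\omega M(\phi_{\omega,c})=-\partial_cM(\phi_{\omega,c})\ne0$.

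{\rm(d)} As $z\to-1$, we have $\mathcal N\to0$, $P/(\sqrt\omega M)\to1$ and $EM/P^2\to1$.
\end{lem}

Hence $\cE$ is well defined and continuous on $\{m>0,\ D\le0\}$. Moreover $\nabla\cE=-(\omega,c)$ for $0<p<P_b(m)$, and $\cE(\mu,\nu)=(1+o(1))\nu^2/\mu$ as $(\mu,\nu)\to0$ with $\mu>0$.

\begin{lem}\label{thr}
Theorem \ref{main}{\rm(iii)} holds. If $D>0$, the infimum \eqref{T} is attained, and every minimizer satisfies $\mu\sim D$ and $\nu/\mu=-k_0+o(1)$. In particular, near $(M_*,P_*)$ the function $\cT$ does not depend on the small number $r$.
\end{lem}
\begin{proof}
Since $\gamma+2k_0=c_*$ and $\gamma+k_0^2=1$,
\begin{equation}\label{q}
q(\mu,\nu):=\frac{\nu^2}\mu+c_*\nu+\mu=\gamma(\mu+\nu)+\mu\Big(\frac\nu\mu+k_0\Big)^2.
\end{equation}
Also $q\gtrsim\mu+|\nu|+\nu^2/\mu$, because $|c_*|<2$. Let $(m,p,\mu,\nu)\to(M_*,P_*,0,0)$. As $P_b'(M_*)=-1$, the first term in \eqref{T} is finite exactly when
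\begin{equation}\label{adm}
D(m-\mu,p-\nu)=D-\mu-\nu+o(\mu)\le0.
\end{equation}
Near $(M_*,P_*)$, the function $\cE(m,p)+m+c_*p$ has Lipschitz constant $o(1)$ on $\{D\le0\}$. So under \eqref{adm}, with $\mu>0$ and $D_+=\max(D,0)$,
\begin{equation}\label{exp}
\cE(m-\mu,p-\nu)+\cE(\mu,\nu)=\cE(m,p-D_+)-c_*D_++(1+o(1))\,q(\mu,\nu).
\end{equation}
We take $r$ so small that this $o(1)$ is at most $1/2$ in absolute value.

If $D\le0$, the minimum is therefore attained at $\mu=\nu=0$. If $D>0$, a choice $\nu=-k_0\mu$, $\mu=(1+o(1))D/(1-k_0)$ satisfies \eqref{adm} and gives $q=(\gamma+o(1))D$. Every better competitor has $q\lesssim D$ and $\mu+\nu\ge(1-o(1))D$. Hence it has $\mu\sim D$ and $|\nu|\lesssim D$. So the infimum is attained, and \eqref{q} gives the remaining claims.
\end{proof}

\begin{lem}\label{small}
There is $r_0>0$ such that $E(w)\ge\cE(M(w),P(w))$ whenever $\|w\|\le r_0$.
\end{lem}
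\begin{proof}
By density we may assume that $w$ is a Schwartz function without zeros. (Add a generic small complex multiple of $e^{-x^2}$ to a function in $C_c^\infty$.) Let $\mu=M(w)$ and $\nu=P(w)$. Regard $\rho=|w|^2$ and $k=\mathrm{Im}(w_x/w)$ as functions of $y=\int_{-\infty}^x|w|^2\in(0,2\mu)$. Then $\rho\in H^1_0(0,2\mu)$, $\|\rho_y\|_{L^2}\le2\|w\|<1$ and $\int k\,dy=-2\nu$. With $f=f(\rho)=|\rho|^\sigma/(\sigma+1)$, the Cauchy--Schwarz inequality gives
\begin{align*}
8E(w)&=\int\big(\rho_y^2-f^2+(2k+f)^2\big)\,dy\\
&\ge\int(\rho_y^2-f^2)\,dy+\frac1{2\mu}\Big(\int f\,dy-4\nu\Big)^2=:\mathcal V(\rho).
\end{align*}
By compact embedding, $\mathcal V$ has a minimizer $\rho\ge0$ on $\{\rho\in H_0^1:\|\rho_y\|_{L^2}\le1\}$. For small $r_0$ it is interior, because $\|\rho\|_{L^\infty}\le\sqrt{2\mu}$ and
$$\mathcal V(\rho)-\mathcal V(0)\ge\|\rho_y\|_{L^2}^2-2\mu\|f\|_{L^\infty}^2-8|\nu|\|f\|_{L^\infty}.$$
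It suffices to show that $\mathcal V(\rho)=8\cE(\mu,\nu)$.

Suppose $\rho=0$. Then $\nu\le0$, since $\mathcal V(tg)-\mathcal V(0)=-4\nu\mu^{-1}t^\sigma\int f(g)+O(t^2)$ as $t\downarrow0$. So $\mathcal V(0)=8\nu^2/\mu=8\cE(\mu,\nu)$.

Suppose $\rho\ne0$. Then $\rho_{yy}=(c-f)f'(\rho)$ with $2\mu c=\int f\,dy-4\nu$. Thus $\rho_y^2+(f-c)^2=4\omega$ for some $\omega>0$, and $c^2\le4\omega$ because $\rho(0)=0$. With $z=c/(2\sqrt\omega)$ we get $\max f=2\sqrt\omega(1+z)$ and $\max\rho\le2\mu\sqrt\omega$. If $z\ge z_0$, these give $1\lesssim\mu(\max\rho)^{\sigma-1}$, which is false for small $r_0$. So $-1<z<z_0$.

In particular $\rho_y\neq0$ wherever $\rho=0$, so $\rho>0$ on $(0,2\mu)$. Return to the variable $x$ by $dx=dy/\rho$. By uniqueness for the ODE, $\rho$ is a translate of $\varphi_{\omega,c}^2$. For $\phi_{\omega,c}$ we have $2k+f=c$. Hence this wave has mass $\mu$, momentum $\nu$ and energy $\mathcal V(\rho)/8$.
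\end{proof}

\section{Modulation and the coercivity property}

The operator $\cH$ has essential spectrum $[\omega-c^2/4,\infty)$, exactly one negative eigenvalue, and kernel $K_0=\spn\{i\phi,\phi'\}$. See \cite[Section 3]{LSS}, or apply Sturm's theorem to \eqref{diag} below. Its form therefore cannot be nonpositive on a space of dimension four. This gives:
\begin{equation}\label{Lor}
\begin{gathered}
\text{if }g\notin K_0\text{ and }\la\cH g,g\ra\le0,\text{ then}\\
\la\cH f,f\ra>0\text{ for all }f\perp\cH g\text{ with }f\notin K_0+\R g.
\end{gathered}
\end{equation}
The form is a compact perturbation of a coercive form on $H^1$. So it is coercive on any closed subspace on which it is positive definite.

In this section and the next, $\cH_*$ and $K_0$ refer to $\phi_*$. By Lemma \ref{sol}(c), there is a smooth curve $\Phi_c=\phi_{\omega(c),c}$ through $\phi_*$ with $M(\Phi_c)=M_*$ and $\omega'(c_*)=1$. Along it $dz/dc>0$. Let $S_c$ and $\cH_c$ be the corresponding action and Hessian, and put
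$$\lambda=c-c_*,\qquad B(\lambda)=P_*-P(\Phi_c),\qquad \psi=\partial_c\Phi_c|_{c=c_*}.$$
By Lemma \ref{sol}(b), $B$ is convex near $0$ and $B(\lambda)\sim\lambda^2$. Together with \eqref{Hid} and \eqref{Poh}, this gives
\begin{equation}\label{psi}
\begin{gathered}
\psi\perp\phi_*,\ i\phi_*',\qquad \cH_*\psi=-(\phi_*+i\phi_*'),\\
\la\psi,\cH_*\phi_*\ra=-2(M_*+P_*)\ne0,\qquad\la\cH_*\phi_*,\phi_*\ra<0.
\end{gathered}
\end{equation}

\begin{prop}\label{mod}
Let $\delta$ be small, and let $u(t)\in U_\delta$ be a solution. There are $C^1$ functions $\theta,y$ and a continuous function $c$ of $t$ such that
$$v:=e^{-i\theta}u(t,\cdot+y)=\Phi_c+\ve,\qquad \ve\perp i\phi_*,\ \phi_*',\ \cH_*\phi_*.$$
Put $N=|\lambda|+\|\ve\|$, $\ell=\|\zeta\ve\|_{L^2}$, $\alpha=\dot\theta-\omega(c)$ and $\beta=\dot y-c$. Then
\begin{equation}\label{modest}
N\lesssim\delta,\qquad|\alpha|+|\beta|\lesssim\ell,\qquad \cS:=S_c(v)-S_c(\Phi_c)\sim\|\ve\|^2.
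\end{equation}
For every fixed localized $g$,
\begin{equation}\label{test}
\frac d{dt}\la iv,g\ra=\la\ve,\cH_cg\ra+\alpha\la\phi_*,g\ra+\beta\la i\phi_*',g\ra+O(N\ell).
\end{equation}
\end{prop}
\begin{proof}
By the implicit function theorem, choose $\theta,y$ so that $v\perp i\phi_*,\phi_*'$. They are $C^1$ because $u\in C^1_tH^{-1}$. Since $\Phi_c$ is symmetric, it satisfies the same two conditions. By \eqref{psi}, we can then choose $c$ so that the third condition holds, and $N\lesssim\delta$. The estimate on $\cS$ follows from Taylor's formula and \eqref{Lor} with $g=\phi_*$.

The function $v$ solves
\begin{equation}\label{veq}
iv_t=S_c'(v)+\alpha v+i\beta v_x,
\end{equation}
and $|S_c'(v)-\cH_c\ve|\lesssim|\ve|(|\ve|+|\ve_x|)$ pointwise. Pair \eqref{veq} with $\phi_*$ and $i\phi_*'$. The left sides vanish and the Gram matrix is invertible, so $|\alpha|+|\beta|\lesssim\ell$. Pairing with $g$ then gives \eqref{test}.
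\end{proof}

Let $\cL=-i\cH_*$. In the next two lemmas we regard it as a real $2\times2$ matrix operator acting on $\mathbb C^2$-valued functions, and we complexify subspaces accordingly. The first lemma is proved in the Appendix.

\begin{lem}\label{spec}
If $\tau\in\R\setminus\{0\}$, then $i\tau$ is not an eigenvalue of $\cL$ on $L^2$.
\end{lem}

Let $K=K_0\oplus\spn\{\partial_\omega\phi_{\omega,c},\partial_c\phi_{\omega,c}\}$ at $(1,c_*)$, and let
$$Y=\{i\phi_*,\ \phi_*',\ \phi_*,\ \cH_*\phi_*\}^\perp.$$
An element of $K\cap Y$ is symmetric by the first two conditions, a multiple of $\psi$ by the third, and zero by the fourth. So there is a projection $\Pi$ onto $Y$ with kernel $K$. Let $\Pi_0$ be the orthogonal projection onto $K_0^\perp$.

\begin{lem}\label{res}
For each $\eta>0$ there is $C_\eta$ such that, for all $\tau\in\R$ and $f\in H^1$,
$$\|\zeta\Pi f\|_{L^2}\le\eta\|f\|+C_\eta\|\Pi_0(\cL-i\tau)f\|_{H^{-1}}.$$
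\end{lem}
\begin{proof}
Otherwise there are $\tau_j$ and $f_j\rightharpoonup f$ in $H^1$ with $\|\zeta\Pi f_j\|_{L^2}=1$ and $\Pi_0(\cL-i\tau_j)f_j\to0$ in $H^{-1}$. By compactness $\Pi f\ne0$. We reach a contradiction by showing that $f\in K$.

If $|\tau_j|\to\infty$, dividing by $\tau_j$ gives $\Pi_0f=0$. Otherwise $k=(\cL-i\tau)f\in K_0$ for some real $\tau$. If $\tau\ne0$, then $\cL-i\tau$ annihilates $f+k/(i\tau)$, so $f\in K_0$ by Lemma \ref{spec}. If $\tau=0$, then $f\in K$ by \eqref{Hid}.
\end{proof}

\section{Instability of the Solitary Wave Solutions}

\subsection{Virial Estimates}
A solution is called \emph{compact} if $\{u(t):t\ge0\}$ is precompact in $L^2$ up to translations. In this subsection $u$ is a compact solution with $M(u)=M_*$ and $u(t)\in U_\delta$ for all $t\ge0$. We use the notation of Proposition \ref{mod}. Since $v$ stays close to $\phi_*$, the set $\{v(t):t\ge0\}$ is precompact in $L^2$.

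Choose $T_j\to\infty$ so that the averages
$$[F]=\lim_{j\to\infty}\frac1{T_j}\int_0^{T_j}F\,dt$$
exist for the finitely many bounded functions $F$ used below. The derivative of a bounded function has average zero. In this section $o(\cdot)$ refers to $\delta\to0$, uniformly in $u$.

\begin{lem}\label{loc}
We have $[\ell^2]=o([N^2])$, and hence $[N\ell+N^3]=o([N^2])$.
\end{lem}
\begin{proof}
Let $\xi=v-\phi_*=\lambda\psi+\ve+O(N^2)$. Since $M(v)=M(\Phi_c)$, we have $\la\ve,\phi_*\ra=O(N^2)$. So $\Pi\xi=\ve+O(N^2)$ in $H^1$. By \eqref{veq}, $\Pi_0(\xi_t-\cL\xi)=O(N^2)$ in $L^2$.

Multiply $\xi$ by a cutoff in time that is supported in $[0,T]$ and equals $1$ on $[1,T-1]$. Apply Lemma \ref{res} to the Fourier transform in $t$ of the product. Plancherel's theorem gives
$$\int_0^T\ell^2\,dt\lesssim\big(\eta^2+(1+C_\eta^2)\delta^2\big)\int_0^TN^2\,dt+1+C_\eta^2.$$
Divide by $T=T_j$ and let $j\to\infty$. Then choose $\eta$ small, and finally $\delta$ small.
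\end{proof}

\begin{lem}\label{vir}
With $D=P(u)-P_*$,
\begin{equation}\label{key}
[D+B(\lambda)]\le\frac{[\cS]}{1+z_0}+o\big([\cS]+[\lambda^2]\big).
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1.} Let $Q_c=\omega'(c)M+P$, so that $\cH_c\partial_c\Phi_c=-Q_c'(\Phi_c)$. By \eqref{test} and \eqref{psi},
$$\frac d{dt}\la iv,\psi\ra=-\la\ve,Q_c'(\Phi_c)\ra+O(N\ell).$$
On the other hand, $D+B(\lambda)=Q_c(v)-Q_c(\Phi_c)=\la\ve,Q'_c(\Phi_c)\ra+Q_c(\ve)$. Averaging and using Lemma \ref{loc}, we get
\begin{equation}\label{v1}
[D+B(\lambda)]=[M(\ve)+P(\ve)]+o([N^2]).
\end{equation}

\emph{Step 2.} Let $\chi_R$ be smooth and bounded, with $\chi_R(x)=x$ for $|x|\le R$ and $|\chi_R'|\le1$. The local conservation of mass gives
\begin{align*}
\frac12\frac d{dt}\int\chi_R|v|^2&=\int\chi_R'\Big(\mathrm{Im}(\bar vv_x)+\frac{|v|^{2\sigma+2}}{2\sigma+2}-\frac{\dot y}2|v|^2\Big)\\
&=G_c(v)-\beta M_*+O\big(\|v\|_{L^2(|x|>R)}\big).
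\end{align*}
Average and let $R\to\infty$. Compactness yields $[G_c(v)-\beta M_*]=0$. Next, \eqref{test} with $g=ix\phi_*$ and \eqref{Hid} give
$$\frac d{dt}\la v,x\phi_*\ra=\la\ve,G_c'(\Phi_c)\ra-\beta M_*+O(N\ell).$$
Since $G_c(\Phi_c)=0$,
$$G_c(v)-\la\ve,G_c'(\Phi_c)\ra=-2P(\ve)-c_*M(\ve)+O(N\ell+N^3).$$
Subtracting the two averaged identities, we obtain
\begin{equation}\label{v2}
[P(\ve)]=-z_0[M(\ve)]+o([N^2]).
\end{equation}

\emph{Step 3.} The variable coefficients of $\cH_c$ are localized. Hence
$$\cS=\frac12\|\ve_x-iz_0\ve\|_{L^2}^2+(1-z_0^2)M(\ve)+O(N\ell+N^3),$$
and so $(1-z_0^2)[M(\ve)]\le[\cS]+o([N^2])$. Combine this with \eqref{v1}, \eqref{v2} and $N^2\lesssim\cS+\lambda^2$.
\end{proof}

\begin{prop}\label{comp}
Let $\delta$ be small, and let $u$ be a compact solution in $U_\delta$ with $\bC(u)=(m,p,e)$. Put $D=D(m,p)$. If $D\le0$, then $e\ge\cE(m,p)$. If $D>0$, then
$$e\ge\cE(m,P_b(m))+(1-z_0-o(1))D.$$
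\end{prop}
\begin{proof}
After a scaling by a factor $1+O(\delta)$, we may assume $m=M_*$. Then
$$\cS=e-E(\Phi_c)+c\,(p-P(\Phi_c)).$$
The derivative of the right side with respect to $c$ is $p-P(\Phi_c)=D+B(\lambda)$.

Suppose $D\ge0$, and put $H=e-E_*+c_*D$. Then
$$\cS=H+\int_0^\lambda(D+B)\le H+o(D+B(\lambda)).$$
Since $\lambda^2\lesssim B(\lambda)$, \eqref{key} gives $H\ge(1+z_0-o(1))[D+B(\lambda)]$. This proves the claim for $D\ge0$.

Suppose $D<0$, and let $\lambda_-<0<\lambda_+$ be the small roots of $B=|D|$. The wave $\Phi_{c_*+\lambda_-}$ has $z<z_0$ and momentum $p$, so
$$\cS=e-\cE(m,p)+\int_{\lambda_-}^\lambda(D+B).$$
Assume $e<\cE(m,p)$. Then $\cS\ge0$ forces $\lambda>\lambda_+$, and the convexity of $B$ gives
$$0\le\cS\le(\lambda-\lambda_+)(D+B(\lambda))-\tfrac12|D|\lambda_+.$$
If $\lambda\le2\lambda_+$, this implies $D+B(\lambda)\ge|D|/2$. If $\lambda>2\lambda_+$, the same bound follows from convexity. Hence, at all times,
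$$\lambda^2\lesssim B(\lambda)\le3(D+B(\lambda)),\qquad \cS=o(D+B(\lambda)).$$
Now \eqref{key} says that $[D+B(\lambda)]=o([D+B(\lambda)])$. This is impossible, since the average is at least $|D|/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
The map $u\mapsto\overline{u(-t,-x)}$ preserves \eqref{eq}, $\bC$ and $U_\delta$. A solution that does not leave $U_{\delta_0}$ is bounded in $H^1$, hence global. So it suffices to show that a solution $u$ lying in $U_{\delta_0}$ for all $t\ge0$ satisfies $E(u)\ge\cT(M(u),P(u))$.

Decrease $r_0$ so that $M(w)+E(w)\ge\|w\|^2/4$ for $\|w\|\le2r_0$. Let $\mathcal R\subset\R^3$ be the closure of $\{\bC(w):\|w\|\le r_0\}$. It has three properties.
\begin{itemize}
\item If $(\mu,\nu,e')\in\mathcal R$, then $e'\ge\cE(\mu,\nu)$. This follows from Lemma \ref{small}; note that $\mu=0$ forces $\nu=0$ and $e'\ge0$.
\item Every small triple $(\mu,\nu,\nu^2/\mu)$ with $\mu>0$ lies in $\mathcal R$. Take $w=L^{-1/2}g(x/L)e^{-i\nu x/\mu}$ with $M(g)=\mu$, and let $L\to\infty$.
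\item If $X_1,X_2\in\mathcal R$ and $|X_1+X_2|<r_0^2/8$, then $X_1+X_2\in\mathcal R$. Take $w_1+w_2(\cdot-L)$ with $L\to\infty$. The lower bound on $M+E$ shows that its norm is eventually below $r_0$.
\end{itemize}

Let $\mathcal K$ be the set of all $f\in H^1$ such that $\bC(u)-\bC(f)\in\mathcal R$ and the solution with data $f$ stays in $\overline{U_{\delta_0}}$ for $t\ge0$. It contains $u(0)$. It is invariant under the forward flow, translations and phase rotations.

We claim that if $f_j\in\mathcal K$, $\|f_j-\phi_*\|\le\delta_0$ and $f_j\rightharpoonup f$, then $f\in\mathcal K$. By \eqref{modest}, the centers of the corresponding solutions are bounded on bounded time intervals. So, by Lemma \ref{weak} and weak lower semicontinuity, the solution with data $f$ stays in $\overline{U_{\delta_0}}$. Moreover, for small $\delta_0$,
$$\bC(u)-\bC(f)=\lim_{j\to\infty}\big\{(\bC(u)-\bC(f_j))+\bC(f_j-f)\big\}\in\mathcal R.$$
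This proves the claim.

Consequently $M$ attains its minimum over $\mathcal K$ at some $f$. The solution with data $f$ is compact. Indeed, along any sequence of times, a weak limit of the recentered solution lies in $\mathcal K$. It therefore has the same mass, and the convergence is strong in $L^2$.

Apply Proposition \ref{comp} to $\bC(f)=(m_1,p_1,e_1)$, and let $D_1=D(m_1,p_1)$. If $D_1\le0$, then $e_1\ge\cE(m_1,p_1)$. If $D_1>0$, let $(\mu_1,\nu_1)$ be a minimizer for $\cT(m_1,p_1)$. Since
$$1-z_0+2k_0=\big(\sqrt2-\sqrt{1-z_0}\big)^2>0,$$
Lemma \ref{thr} gives $e_1\ge\cE(m_1-\mu_1,p_1-\nu_1)+\nu_1^2/\mu_1$ for small $\delta_0$.

Let $(\mu,\nu,e')$ be $\bC(u)-\bC(f)$ in the first case. In the second case, add $(\mu_1,\nu_1,\nu_1^2/\mu_1)$ to it. This triple lies in $\mathcal R$ and has size $O(\delta_0)$. Hence
$$E(u)\ge\cE(M(u)-\mu,P(u)-\nu)+e'\ge\cT(M(u),P(u)).$$
This proves (i).\qed

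\section{Sharpness of the Threshold}

Fix $\phi_1=\phi_{\omega_1,c_1}$ with $(\omega_1,c_1)$ near $(1,c_*)$ and $z_1\le z_0$. Let $\cH_1$ be its Hessian. Constants $C_0$ depend only on $\sigma$. Constants $C_1$ may also depend on $\phi_1$ and on the function $w$ chosen below.

\subsection{Coercivity away from the solitary wave}
Let $\psi_1$ be the derivative in $c$, at $\phi_1$, of the curve of solitary waves with mass $M(\phi_1)$. Then $\cH_1\psi_1\in\spn\{\phi_1,i\phi_1'\}$ and $\la\cH_1\psi_1,\psi_1\ra=-dP/dc$.

If $z_1<z_0$, this number is negative, and we set $\tilde\psi=0$. If $z_1=z_0$, it is zero and $\psi_1\perp\phi_1,i\phi_1'$. In that case $i\psi_1$ is orthogonal to $\ker\cH_1$, so $\cH_1\tilde\psi=i\psi_1$ has an antisymmetric solution $\tilde\psi$. It is localized, by the usual ODE estimates. By \eqref{Lor}, $\la i\psi_1,\tilde\psi\ra=\la\cH_1\tilde\psi,\tilde\psi\ra>0$. In both cases put
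$$\Lambda(\xi)=|\bC(\phi_1+\xi)-\bC(\phi_1)|+|\la i\xi,\tilde\psi\ra|^{3/2}.$$
The point of the next lemma is that its second constant stays bounded as $z_1\to z_0$.

\begin{lem}\label{far}
There are $L,\delta_1>0$, depending on $\phi_1$, such that for $\xi\perp i\phi_1,\phi_1'$ with $\|\xi\|\le\delta_1$,
$$\|\xi\|^2\le C_1\Lambda(\xi),\qquad\|\xi\|^2_{H^1(|x|>L)}\le C_0\Lambda(\xi).$$
\end{lem}
\begin{proof}
By \eqref{Lor} with $g=\psi_1$, the form of $\cH_1$ is coercive on the orthogonal complement of $i\phi_1,\phi_1',\phi_1,i\phi_1',i\tilde\psi$. So, for large $C_1$, the form
$$\mathcal B(\xi)=\la\cH_1\xi,\xi\ra+C_1\big(\la\xi,\phi_1\ra^2+\la\xi,i\phi_1'\ra^2+\la i\xi,\tilde\psi\ra^2\big)$$
is coercive on $\{i\phi_1,\phi_1'\}^\perp$. It is a compact perturbation of a constant coefficient form $\mathcal B_\infty\ge c_0\|\cdot\|^2$, where $c_0>0$ depends only on $\sigma$.

Suppose that $\xi_j\perp i\phi_1,\phi_1'$, that $\|\xi_j\|_{H^1(|x|>j)}=1$, and that $\mathcal B(\xi_j)$ is bounded. Along a subsequence $\xi_j\rightharpoonup\xi$, and
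$$\mathcal B(\xi_j)=\mathcal B(\xi)+\mathcal B_\infty(\xi_j-\xi)+o(1)\ge c_0+o(1).$$
Hence $\mathcal B(\xi)\ge\frac{c_0}2\|\xi\|^2_{H^1(|x|>L)}$ on $\{i\phi_1,\phi_1'\}^\perp$ for large $L$.

Finally, expanding $S_{\omega_1,c_1}$, $M$ and $P$ at $\phi_1$ gives $\mathcal B(\xi)\le C_0\Lambda+C_1(\Lambda^{4/3}+\|\xi\|^3)$. The last two terms are absorbed when $\delta_1$ is small.
\end{proof}

\subsection{Adding a small wave}
We attach to $\phi_1$ a function $w(t,x)$ of one of two types. Put $R=iw_t-E'(w)$ and $\mathsf w=|w|+|w_x|+|w_{xx}|$.

\emph{Type A: radiation.} Here we require $z_1<z_0$. Let $\mu>0$ and $\mu e'>\nu^2$. Choose $W\ge0$ with $W,W^{2\sigma}\in C_c^\infty(\R\setminus\{c_1\})$ and
$$\frac12\int\Big(1,-\frac X2,\frac{X^2}4\Big)W^2\,dX=(\mu,\nu,e').$$
Two narrow disjoint bumps of the shape $\exp(-1/(1-X^2))$ suffice, because a two-point distribution with given mean and positive variance can be chosen to avoid $c_1$. Set
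\begin{gather*}
V_0=W\exp\Big(\frac{iXW^{2\sigma}t^{1-\sigma}}{2(\sigma-1)}\Big),\qquad V=V_0-i\int_t^\infty s^{-2}\partial_X^2V_0(s)\,ds,\\
w=t^{-1/2}e^{ix^2/(4t)}V(t,x/t).
\end{gather*}
Then $R=t^{-1/2}e^{ix^2/(4t)}\tilde R(t,x/t)$, where
\begin{align*}
\tilde R={}&t^{-2}\partial_X^2(V-V_0)-\tfrac12Xt^{-\sigma}\big(|V|^{2\sigma}V-|V_0|^{2\sigma}V_0\big)\\
&+it^{-1-\sigma}|V|^{2\sigma}\partial_XV.
\end{align*}
Since $V-V_0=O(t^{-1})$ with all its $X$-derivatives, we have
$$\|R\|\le C_1t^{-1-\sigma},\qquad \|\mathsf w\|_{L^\infty}^{2\sigma}\le C_1t^{-\sigma}.$$
Also $\bC(w)\to(\mu,\nu,e')$ and $\|w\|^2\to2(\mu+e')$ as $t\to\infty$. For this type let $h(t)=t^{-(1+\sigma)/2}$.

\emph{Type B: a small solitary wave.} Here $w=e^{i\omega_2t}\phi_{\omega_2,c_2}(x-c_2t)$, so $R=0$. We require that $\omega_2\le2$, that $|c_2-c_1|\ge\gamma/2$, and that $1+z_2$ be small in terms of $\sigma$. We have $|w_x|=\sqrt{\omega_2}|w|$ (see \eqref{angle}), so the profile equation gives $\mathsf w\le C_0|w|$. With $\kappa=\sqrt{\omega_2(1-z_2^2)}$, the explicit formula gives
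$$\mathsf w\le C_1e^{-\kappa|x-c_2t|},\qquad\|\mathsf w\|_{L^\infty}^{2\sigma}\le C_0\kappa\sqrt{1+z_2}.$$
For this type let $h(t)=e^{-\kappa\gamma t/6}$.

For both types $h$ is integrable at infinity, and
\begin{equation}\label{overlap}
(\mathsf w+|R|)(t,x)\,\zeta(x-y)\le C_1h(t)^3\qquad\text{if }|y-c_1t|\le1,\ t\ge1.
\end{equation}

\begin{prop}\label{glue}
For $w$ of either type there are a solution $u$ on some interval $[T_0,\infty)$ and functions $\theta(t),y(t)$ such that $|y(t)-c_1t|\le1$ and
$$\|u(t)-w(t)-e^{i\theta(t)}\phi_1(\cdot-y(t))\|\le C_1h(t).$$
In particular, $\bC(u)=\bC(\phi_1)+\lim_{t\to\infty}\bC(w(t))$.
\end{prop}
\begin{proof}
Let $T>T_0\gg1$, and solve \eqref{eq} backward from $u(T)=\phi_1(\cdot-c_1T)+w(T)$. Write
$$v=u-w=e^{i\theta}(\phi_1+\xi)(\cdot-y),\qquad\xi\perp i\phi_1,\phi_1',\qquad\xi(T)=0.$$
Assume that, on an interval $[t_*,T]\subset[T_0,T]$,
\begin{equation}\label{boot}
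\|\xi\|\le\delta_1,\qquad\Lambda(\xi)\le h^2,\qquad|y-c_1t|\le1.
\end{equation}
We improve these bounds for a large $T_0$ independent of $T$. Lemma \ref{far} gives $\|\xi\|\le C_1h$, which improves the first.

For $Z(u)=|u|^{2\sigma}u_x$ we shall use the pointwise bounds
\begin{align}
|Z(w+v)-Z(w)-Z(v)|&\le C_0\,\mathsf w(\mathsf w+|v|)^{2\sigma-1}(|v|+|v_x|),\label{Z1}\\
|Z(w+v)-Z(w)-Z'(w)v|&\le C_0(\mathsf w+|v|)^{2\sigma-1}(|v|^2+|v_x|^2).\label{Z2}
\end{align}

\emph{Step 1, the parameters.} We have $iv_t=E'(w+v)-E'(w)-R$. Put $\alpha=\dot\theta-\omega_1$ and $\beta=\dot y-c_1$. By \eqref{Z1} and \eqref{overlap}, for localized $g$,
$$\frac d{dt}\la i\xi,g\ra=\la\xi,\cH_1g\ra+\alpha\la\phi_1+\xi,g\ra+\beta\la i(\phi_1+\xi)_x,g\ra+O(C_1h^2).$$
The choices $g=\phi_1,i\phi_1'$ give $|\alpha|+|\beta|\le C_1h$. Hence $|y-c_1t|\le1/2$.

Suppose $z_1=z_0$. Then $\psi_1$ and $\tilde\psi$ are both orthogonal to $\phi_1$ and $i\phi_1'$. Also, \eqref{boot} gives $|\la\xi,\phi_1\ra|+|\la\xi,i\phi_1'\ra|\le C_1h^2$. Therefore
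$$\frac d{dt}\la i\xi,\psi_1\ra=O(C_1h^2),\qquad\frac d{dt}\la i\xi,\tilde\psi\ra=-\la i\xi,\psi_1\ra+O(C_1h^2).$$
In this case $w$ is of type B and $h$ is an exponential. Integrating twice from $T$ gives
\begin{equation}\label{jordan}
|\la i\xi,\tilde\psi\ra|^{3/2}\le C_1h^3.
\end{equation}
This bound is trivial when $z_1<z_0$.

\emph{Step 2, the conserved quantities.} Let
$$\Gamma(t)=\int\mathsf w(\mathsf w+|v|)^{2\sigma-1}(|v|^2+|v_x|^2)\,dx.$$
The terms containing $\phi_1$, and the region $|x-y|\le L$, are controlled by \eqref{overlap}. For the rest we use Lemma \ref{far} and $2\sigma+1>3$. This gives
\begin{equation}\label{Gamma}
\Gamma\le C_0\|\mathsf w\|_{L^\infty}^{2\sigma}h^2+C_1h^3.
\end{equation}
For $F=M,P,E$ put $\tilde F=F(u)-F(w)-\la F'(w),v\ra$. By \eqref{Z1},
$$|\tilde F-F(v)|=\Big|\int_0^1\la F'(w+sv)-F'(w)-F'(sv),v\ra\,ds\Big|\le C_0\Gamma.$$
The identity $\la F'(g),iE'(g)\ra=0$ holds for all smooth decaying $g$. Differentiate it at $g=w$ in the direction $v$, which is allowed by density, and use the conservation of $F(u)$. We find
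$$\frac{d\tilde F}{dt}=\big\la F'(w),i\big(E'(w+v)-E'(w)-E''(w)v\big)\big\ra+\la F''(w)iR,v\ra.$$
By \eqref{Z2}, the first term is at most $C_0\Gamma$ in absolute value. The second vanishes for type B. For type A it is $O(C_1h^3)$, because $\|R\|\le C_1h^2$ and $\phi_1(\cdot-y)$ is exponentially small on the support of $R$.

Since $\bC(v(T))=\bC(\phi_1)$, these bounds and \eqref{jordan} give
$$\Lambda(\xi(t))\le C_0\Big(\Gamma(t)+\Gamma(T)+\int_t^T\Gamma\Big)+o(h(t)^2)$$
as $T_0\to\infty$. By \eqref{Gamma}, the right side is $o(h^2)$ for type A, and at most $(C_0\sqrt{1+z_2}+o(1))h^2$ for type B. So $\Lambda\le h^2/2$.

By continuity, the solution exists and satisfies \eqref{boot} on all of $[T_0,T]$. Now let $T\to\infty$ along a sequence for which $u(T_0)$ converges weakly. Lemma \ref{weak} gives the required solution.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
We find $\phi_1$ and $w$ such that $\bC(\phi_1)+\lim\bC(w)=(m,p,e)$. In each case below, $\phi_1\to\phi_*$ and $\lim_{t\to\infty}\|w\|\to0$ as $(m,p,e)\to\bC(\phi_*)$. Proposition \ref{glue} and a translation in time then finish the proof.

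Suppose $D\le0$. If $e=\cT(m,p)=\cE(m,p)$, the solitary wave itself is the required solution. If $e>\cE(m,p)$, take a very small $\mu>0$. Let $\phi_1$ be the wave with $z_1<z_0$, mass $m-\mu$ and momentum $p$. Use type A with $\nu=0$ and $e'=e-\cE(m-\mu,p)>0$.

Suppose $D>0$, and let $(\mu,\nu)$ be a minimizer in \eqref{T}. By Lemma \ref{thr}, $\mu+\nu\sim\mu\sim D$. So $D(m-s\mu,p-s\nu)$ is strictly decreasing in $s\in[1,2]$, and it is nonpositive at $s=1$. Let $\phi_1$ be the wave with $z_1\le z_0$, mass $m-s\mu$ and momentum $p-s\nu$. Then $z_1<z_0$ for $s>1$. Consider the continuous functions
$$e_A(s)=E(\phi_1)+s\nu^2/\mu,\qquad e_B(s)=E(\phi_1)+\cE(s\mu,s\nu).$$
We have $e_B(1)=\cT(m,p)$. By \eqref{exp}, both functions equal $\cT(m,p)+(s-1)\gamma D+o(D)$.

First let $\nu>0$ and $\cT(m,p)\le e\le e_B(2)$. Choose $s$ with $e_B(s)=e$. Let $w$ be the solitary wave with $z_2<z_0$, mass $s\mu$ and momentum $s\nu$. By Lemmas \ref{sol}(d) and \ref{thr},
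$$z_2\to-1,\qquad \omega_2\to k_0^2<1,\qquad c_1-c_2\to c_*-2k_0=\gamma.$$
So $w$ is of type B. If $z_0<1/2$, then $k_0<0$ and hence $\nu>0$, so this covers the equality case of the theorem.

In the remaining cases $e>\cT(m,p)$, and there is $s\in(1,2)$ with $e_A(s)<e$. Indeed, if $\nu\le0$, then $e_A=e_B$ and we take $s$ near $1$. If $e>e_B(2)$, we take $s=3/2$. Now use type A with the triple $(s\mu,s\nu,e-E(\phi_1))$. This completes the proof of Theorem \ref{main}.\qed

\section*{Appendix: Proof of Lemma \ref{sol} and Lemma \ref{spec}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $\phi=\phi_{1,2z}$ and $\varphi=|\phi|$, and put
$$s=\sigma\sqrt{1-z^2}\,x,\qquad\Delta=\cosh^2s-\frac{1+z}2,\qquad f=\frac{\varphi^{2\sigma}}{\sigma+1}=\frac{1-z^2}\Delta.$$
The explicit formula gives $i\phi_x/\phi=f/2-z-i\sqrt{1-z^2}\,\sinh s\cosh s/\Delta$, and this has modulus one. So, for an odd function $\vartheta$,
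\begin{equation}\label{angle}
i\phi_x=e^{-i\vartheta}\phi,\qquad f=2(\cos\vartheta+z),\qquad\varphi_x=-\varphi\sin\vartheta,\qquad\vartheta_x=\sigma f.
\end{equation}
Moreover,
\begin{equation}\label{half}
1+\cos\vartheta=(1-z)\frac{\cosh^2s}\Delta,\qquad1-\cos\vartheta=(1+z)\frac{\sinh^2s}\Delta.
\end{equation}

\begin{proof}[Proof of Lemma \ref{sol}]
Use $\vartheta$ as the variable of integration. With $\rho=\cos\vartheta+z$, a constant $C=C(\sigma)>0$, and integrals over $|\vartheta|<\arccos(-z)$,
$$M(\phi)=C\int\rho^{n-1}d\vartheta,\qquad P(\phi)=C\int\rho^{n-1}\cos\vartheta\,d\vartheta.$$
Let $a=P/M$. As $z\to-1$ we have $a\to1$, and $M\to0$ because $n>1/2$. Scaling multiplies $M$ by $\omega^{(n-1)/2}$ and $P$ by $\omega^{n/2}$, so it preserves $\mathcal N$. With \eqref{Poh}, this proves (d).

Let primes denote $d/dz$. The integrals give $(P+zM)'=nM$. The relation $E'+M'+2zP'=0$ and \eqref{Poh} give $M'+zP'=nP$. Hence
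$$(1-z^2)M'=n(P+a_0zM),\qquad(1-z^2)P'=-n(a_0M+zP),$$
and so
$$(1-z^2)a'=-n(a^2+\sigma za+a_0),\qquad(1-z^2)\mathcal N'=\frac n{a_0}M^{1+1/a_0}(a^2-a_0^2).$$
Wherever $a=a_0$, we have $(1-z^2)a'=-a_0(1+z)<0$. If $a>a_0$ everywhere, then $(1-z^2)a'\le-na_0$ on $[0,1)$, which contradicts $|a|<1$. So $a-a_0$ has exactly one zero $z_0$. It is simple, and $a>a_0$ to its left.

Integrating $\frac d{d\vartheta}(\rho^n\tan\frac\vartheta2)$ gives
$$n(P+a_0M)=C(1-z)\int\frac{\rho^{n-1}}{1+\cos\vartheta}\,d\vartheta>0,$$
so $a>-a_0$. This proves (b). Since $F_\sigma$ is a positive multiple of $a_0^2-a^2$, its only zero is $z_0$. At $z_0$ we have $(1-z_0)M'=(1-n)M$. This gives (c), because $\partial_cM=M'/2$ and $\partial_\omega M=((n-1)M-zM')/2$.

Finally, integrating $\frac d{d\vartheta}(\rho^n\sin\vartheta)$ and using the Cauchy--Schwarz inequality gives
$$nM-zP=(1+n)\,C\int\rho^{n-1}\cos^2\vartheta\,d\vartheta>(1+n)a^2M.$$
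At $z_0$ this reads $a_0z_0<1-a_0-a_0^2$. In particular $a_0z_0<\min(a_0,1-a_0)\le1/2$, and $z_0<1/2$ if $a_0\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spec}]
\emph{Step 1, diagonalization.} Primes now denote $d/ds$. For real $b$ define
$$g_+^b=\Delta^{-b}\sinh s,\qquad g_-^b=\Delta^{-b}\cosh s,\qquad L_\pm^b=-\partial_s^2+\frac{(g_\pm^b)''}{g_\pm^b}.$$
With $A_b=\partial_s-(\log g_-^b)'$ we have $L_-^b=A_b^*A_b$. We write $g_\pm,L_\pm,A$ when $b=(1+n)/2$, and $\tilde g_\pm,\tilde L_\pm,\tilde A$ when $b=(1-n)/2$. At infinity $|g_\pm|\sim e^{-n|s|}$ and $|\tilde g_\pm|\sim e^{n|s|}$. All four potentials are even, analytic, and equal to $n^2+O(e^{-2|s|})$.

Let $\Theta=\arg\phi-\vartheta/2$. By \eqref{angle}, $\Theta_x=z-\varphi^{2\sigma}/2$ and $\Theta_{xx}=\sigma\varphi^{2\sigma}\sin\vartheta$. Substitution in \eqref{H} gives
$$e^{-i\Theta}\cH(e^{i\Theta}w)=-w_{xx}+\big(1-\Theta_x^2-\sigma\varphi^{2\sigma}\cos\vartheta\big)w-\sigma\varphi^{2\sigma}\bar w.$$
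This operator acts separately on real and imaginary parts. It annihilates
$$e^{-i\Theta}i\phi=-\varphi\sin\tfrac\vartheta2+i\varphi\cos\tfrac\vartheta2,$$
whose two parts are multiples of $g_+$ and $g_-$ by \eqref{half}. Hence, for real $w_1,w_2$,
\begin{equation}\label{diag}
e^{-i\Theta}\cH\big(e^{i\Theta}(w_1+iw_2)\big)=\sigma^2(1-z^2)(L_+w_1+iL_-w_2).
\end{equation}
It therefore suffices to exclude, for $z=z_0$ and $\tau>0$, nonzero real $L^2$ solutions of
\begin{equation}\label{ev}
L_+w_1=\tau w_2,\qquad L_-w_2=\tau w_1.
\end{equation}
Such solutions belong to every $H^k$. We may assume that $w_1,w_2$ are both even or both odd.

\emph{Step 2, the case $\tau\ge n^2$.} The coefficients converge exponentially, so the solutions of \eqref{ev} have a basis asymptotic at $+\infty$ to that of the limiting system. In that system $w_1+w_2$ is oscillatory or affine. Hence an $L^2$ solution satisfies
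$$(w_1,w_2)=Ce^{-\sqrt{n^2+\tau}\,s}\big((1,-1)+o(1)\big),\qquad C\ne0.$$
So $w_j$ has a finite number $N_j$ of zeros in $(0,\infty)$, and $w_j/g_\pm\to0$ at $+\infty$. The functions
$$\Omega_+=g_+^2(w_1/g_+)',\qquad\Omega_-=g_-^2(w_2/g_-)'$$
vanish at $+\infty$ and satisfy $\Omega_+'=-\tau g_+w_2$ and $\Omega_-'=-\tau g_-w_1$.

Apply Rolle's theorem twice, each time counting the zero at infinity. We find that $\Omega_+$, and then $w_2$, has at least $N_1$ zeros in $(0,\infty)$. So $N_2\ge N_1$. The same argument for $\Omega_-$ gains one zero from the origin, since $w_2(0)=0$ in the odd case and $\Omega_-(0)=0$ in the even case. So $N_1\ge N_2+1$, a contradiction.

\emph{Step 3, a factorization.} We claim that
\begin{equation}\label{dual}
AL_+A^*=\tilde A\tilde L_+\tilde A^*.
\end{equation}
Let $\varrho=(\log g_-^b)'$. Up to a multiplication operator, $A_bL_+^bA_b^*$ equals $\partial_s^4-\partial_s\,p_b\,\partial_s$, where
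$$p_b=\frac{(g_+^b)''}{g_+^b}+\varrho^2-3\varrho'=2-4\sech^2s+2b(b-1)\Big(\frac{\Delta'}\Delta\Big)^2.$$
Here we used $(\tanh s+\coth s)\Delta'=\Delta''$. Since $p_b=p_{1-b}$, the two sides of \eqref{dual} differ by a multiplication operator. Both annihilate the positive function $1/\tilde g_-$, because $\tilde A^*(1/\tilde g_-)=0$ and $A^*(1/\tilde g_-)=2ng_+$. This proves \eqref{dual}.

\emph{Step 4, the case $0<\tau<n^2$.} Put $F=Aw_2$, $y_1=\tilde A^*F$ and $y_2=\tau^{-1}\tilde L_+y_1$. By \eqref{ev} and \eqref{dual}, $F\ne0$ and $\tilde Ay_2=\tau F$. Hence
$$\tilde L_+y_1=\tau y_2,\qquad\tilde L_-y_2=\tau y_1,\qquad y_2\ne0.$$

Next we use the degeneracy. We have $e^{-i\Theta}(\phi+i\phi_x)=2\varphi\cos\frac\vartheta2$. So, by \eqref{psi}, the function $w_0=\mathrm{Re}(e^{-i\Theta}\psi)$ is orthogonal to $g_-$, and $L_+w_0$ is a nonzero multiple of $g_-$. The orthogonality shows that $F_0=g_-^{-1}\int_s^\infty g_-w_0$ decays exponentially at both ends, and $A^*F_0=w_0$. Let $y_0=\tilde A^*F_0$. By \eqref{dual}, $\tilde A\tilde L_+y_0=0$. Since $\tilde g_-\notin L^2$, we get $\tilde L_+y_0=0$. Also $y_0\ne0$. Otherwise $F_0$ would be a multiple of $1/\tilde g_-$, and $w_0$ a multiple of $g_+\in\ker L_+$.

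It follows that the form
$$\mathcal Q(f_1,f_2)=\la\tilde L_+f_1,f_1\ra+\la\tilde L_-f_2,f_2\ra-2\tau\la f_1,f_2\ra$$
vanishes on the plane spanned by $(y_1,y_2)$ and $(y_0,0)$. This plane contains a nonzero pair with $f_1(0)=0$. We finish by showing that $\mathcal Q>0$ on such pairs.

A direct computation gives $(\tilde L_\pm-n^2)(\tilde g_\pm\sech^ns)=W_\pm\,\tilde g_\pm\sech^ns$, where
\begin{align*}
W_+&=n(1-n)(1-z_0)\Delta^{-1}+n(n+1)\sech^2s\ge2n^2\sech^2s,\\
W_-&=n(1-n)\big((1-z_0)\Delta^{-1}-\sech^2s\big)\ge-n^2a_0z_0\sech^2s.
\end{align*}
The last inequality uses $\Delta\le\cosh^2s$. The function $\tilde g_-$ is positive, and $\tilde g_+$ vanishes only at $0$. So the ground state representation and $a_0z_0<1/2$ give, whenever $f_1(0)=0$,
$$\mathcal Q\ge\int\Big\{n^2(1+2\sech^2s)f_1^2+n^2\big(1-\tfrac12\sech^2s\big)f_2^2-2\tau f_1f_2\Big\}\,ds.$$
Since $(1+2t)(1-t/2)\ge1$ for $0\le t\le1$, and $\tau<n^2$, the integrand is positive definite. This contradiction proves the lemma.
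\end{proof}

\end{document}
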